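\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RT}{\mathbb{R}\times\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\case}[2]{\smallskip\noindent(#1) \underline{#2}:}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp Strichartz estimates and optimal LWP for gZK]
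{Sharp Strichartz estimates and optimal local well-posedness for the generalized Zakharov-Kuznetsov equation on $\RT$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$-generalized Zakharov-Kuznetsov equation on $\RT$ is locally well-posed in $H^s$ for every $k\geq2$ and every $s\geq\max\{\frac14,1-\frac2k\}$, and that the flow map is not of class $C^{k+1}$ for any smaller $s$. The proof rests on three sharp estimates for the linear flow: an $L^4$-estimate which gains $\frac18$ of an $x$-derivative, a bilinear estimate which gains $\frac14$ of an $x$-derivative, and the scale-invariant $L^5$-estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq2$ be an integer. This paper is concerned with real-valued solutions of
\begin{equation}\label{CP}
\partial_tu+\partial_x\Delta u=\pm\partial_x\big(u^{k+1}\big),\qquad u(0)=u_0\in H^s(\RT),\tag{CP-$k$}
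\end{equation}
the $k$-generalized Zakharov-Kuznetsov equation (gZK) on the cylinder. Its quadratic version ($k=1$) goes back to the work of Zakharov and Kuznetsov \cite{ZK} on magnetized plasmas, and the case $k=2$ is called the modified equation (mZK). Two regularities are distinguished. The scaling of the equation singles out $s=1-\frac2k$, and the $y$-independent solutions of mZK solve the modified KdV equation, whose flow is smooth only for $s\geq\frac14$. We therefore put
\[
s_k:=\max\Big\{\frac14,\,1-\frac2k\Big\}.
\]
On $\R^2$ this exponent is attained. After work of Ribaud and Vento \cite{RV}, this was shown by Gr\"unrock \cite{G} for $k\geq3$ and by Kinoshita \cite{Ki} for $k=2$.

On the cylinder, the study of the quadratic equation began with Linares, Pastor and Saut \cite{LPS} and Molinet and Pilod \cite{MP}, and Cao-Labora \cite{CL} identified $s=\frac34$ as the threshold for a smooth flow. For $k\geq2$, Farah and Molinet \cite{FM} obtained local well-posedness slightly below $H^1$, and for $s>\frac56$ if $k=2$. Nowicki-Koth \cite{NK1} then proved the estimate
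\begin{equation}\label{oldL4}
\norm{u}_{L^4(\R\times\RT)}\lesssim\norm{u}_{X_{\epsilon,b}},\qquad\epsilon>0,\quad b>\tfrac12,
\end{equation}
in Bourgain spaces, together with bilinear refinements. His results in \cite{NK1,NK2} give local well-posedness for
\[
s>\frac{11}{24}\quad(k=2),\qquad s>\frac12\quad(k=3),\qquad s>1-\frac{16}{9k}\quad(k\geq4).
\]
To our knowledge these are the best ranges so far. The question of the optimal range is recorded as open for all $k\geq2$ in \cite{NK3}, where global results can also be found. Recently, Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite{BHWY} showed that \eqref{oldL4} holds with $\epsilon=0$.

It is known that \eqref{oldL4} fails for $\epsilon<0$, but the example in \cite{NK1} has bounded $x$-frequency. Our first result says that the flow does smooth in $x$. We write $U(t)=e^{-t\partial_x\Delta}$, $J_x^\sigma=(1-\partial_x^2)^{\sigma/2}$ and $L^p_T=L^p([0,T]\times\RT)$.

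\begin{theorem}\label{thmL4}
There is $\kappa>0$ such that for all $0<T\leq1$ and $f,g\in L^2(\RT)$,
\begin{align}
\norm{J_x^{1/8}U(t)f}_{L^4_T}&\lesssim T^\kappa\norm{f}_{L^2},\label{L4}\\
\norm{(J_x^{1/4}U(t)f)\,(U(t)g)}_{L^2_T}&\lesssim T^\kappa\norm{f}_{L^2}\norm{g}_{L^2}.\label{bil}
\end{align}
Neither $\frac18$ nor $\frac14$ can be replaced by a larger number.
\end{theorem}

The bilinear refinements in \cite{NK1} lose an $\epsilon$-derivative and require the frequency of the product to avoid the lines $3\xi^2=q^2$, on which the Hessian of the phase degenerates. Estimate \eqref{bil} has neither restriction.

As in Takaoka and Tzvetkov \cite{TT} and in \cite{NK1}, we reduce both estimates to bounds for the measure of a level set. For \eqref{L4} we first perform a Littlewood-Paley decomposition with respect to the distance to the degenerate lines. Two frequencies from the same piece then have a sum which is no closer to these lines, unless the piece is thin enough to be handled directly. For \eqref{bil} we use that $|uv|=|u\bar v|$. The two products are simultaneously degenerate only in one configuration, which we treat by writing $|uv|^2=|u|^2|v|^2$. The idea of switching between pairings of the four factors also appears, in a different form, in \cite{DFZ,BHWY}.

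The gain in \eqref{L4} is exactly what is needed to determine all diagonal Strichartz estimates in Sobolev spaces.

\begin{theorem}\label{thmLp}
Let $2\leq p<\infty$. The estimate
\begin{equation}\label{Lp}
\norm{U(t)f}_{L^p([0,1]\times\RT)}\lesssim\norm{f}_{H^s}
\end{equation}
holds if and only if $s\geq\max\{0,1-\frac5p\}$. In particular, it holds for $p=5$ and $s=0$.
\end{theorem}

For comparison, the estimates of \cite{NK1} require $s>\frac2{15}$ for $p=5$ and $s>\frac29$ for $p=6$. With Theorems \ref{thmL4} and \ref{thmLp} we reach the Euclidean threshold for every $k\geq2$, endpoint included. The space $Y^s_T\subset C([0,T];H^s)$ is defined in Section \ref{spaces}.

\begin{theorem}\label{thmLWP}
Let $k\geq2$, $s\geq s_k$ and $u_0\in H^s(\RT)$. There are $T\in(0,1]$ and a neighborhood $\mathcal U\subset H^s(\RT)$ of $u_0$ such that \eqref{CP} has a unique solution in $Y^s_T$ for each datum in $\mathcal U$, and the flow map $\mathcal U\to Y^s_T$ is real analytic. Moreover:
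\begin{enumerate}
\item[(i)] If $s_k<\sigma\leq s$, or if $k=2$ and $\sigma=\frac14$, then $T$ can be chosen in terms of $\norm{u_0}_{H^\sigma}$ alone.
\item[(ii)] If $\norm{u_0}_{H^{s_k}}$ is sufficiently small, one can take $T=1$.
\end{enumerate}
\end{theorem}

Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$. Finally, the range of $s$ cannot be enlarged.

\begin{theorem}\label{thmIll}
Let $k\geq2$, $s<s_k$ and $0<T\leq1$. The flow map of \eqref{CP}, defined for small data in $H^1(\RT)$, does not extend to a $C^{k+1}$ map from a neighborhood of $0$ in $H^s(\RT)$ to $C([0,T];H^s(\RT))$.
\end{theorem}

This is the sense in which the thresholds in \cite{Ki,CL} are optimal. We make no claim about flows which are merely continuous.

\section{Preliminaries}

\subsection{Notation}

Let $\T=\R/2\pi\Z$. Frequencies are denoted by $\zeta=(\xi,q)\in\R\times\Z$, and $|A|$ is the Haar measure of a set $A$. We put $\jb\xi=(1+\xi^2)^{1/2}$ and
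\[
\phi(\zeta)=\xi^3+\xi q^2,\qquad |\zeta|=(3\xi^2+q^2)^{1/2},
\]
so that $U(t)$ has the symbol $e^{it\phi}$ and $\partial_\xi\phi=|\zeta|^2$. We also use the symmetrizing coordinates of Gr\"unrock and Herr \cite{GH},
\[
\alpha=\xi+\frac q{\sqrt3},\qquad\beta=\xi-\frac q{\sqrt3},\qquad\text{in which}\qquad\phi=\frac{\alpha^3+\beta^3}2,\qquad3\xi^2-q^2=3\alpha\beta.
\]
Throughout, $0<T\leq1$, and the letters $N,M,X,Y,R$ stand for numbers in $\{1,2,4,\dots\}$. Implicit constants never depend on these. We write $P_\Omega$ for the Fourier multiplier with symbol $\mathbf 1_\Omega$. The projectors $P_1$ and $P_N$, $N\geq2$, correspond to $\{|\zeta|<2\}$ and $\{N\leq|\zeta|<2N\}$, and $P_{\leq R}=\sum_{N\leq R}P_N=1-P_{>R}$.

The \emph{spectrum} of a function is the support of its spatial Fourier transform. A \emph{free wave} is a possibly complex-valued function $u=U(t)f$, and we abbreviate $\norm u=\norm f_{L^2}$. By density we may assume that spectra are bounded. Complex conjugation and the reflection $y\mapsto-y$ map free waves to free waves. The first replaces $\zeta$ by $-\zeta$, and the second interchanges $\alpha$ and $\beta$. If $u$ has spectrum in $A$, then
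\begin{equation}\label{trivial}
\norm{u}_{L^\infty}\lesssim|A|^{1/2}\norm u,\qquad\norm{uv}_{L^2_T}^2\lesssim T|A|\,\norm u^2\norm v^2
\end{equation}
for every free wave $v$. The second bound lets us trade a spare power of the frequency for a power of $T$, by means of the weighted geometric mean
\begin{equation}\label{trade}
\min\{N^{-21/40},\,TN^2\}\leq T^\theta N^{-1/2},\qquad\theta:=\tfrac1{101}.
\end{equation}

Let $(\psi_N)$ be a smooth dyadic partition of unity on $\R$, with $\psi_1$ supported in $[-2,2]$ and $\psi_N$ in $\{N/2\leq|\cdot|\leq2N\}$ for $N\geq2$. If $\lambda$ is one of the linear forms $\xi,q,\alpha,\beta$, then
\begin{equation}\label{LP}
\norm{F}_{L^p_T}^2\lesssim\sum_N\norm{\psi_N(\lambda(D))F}_{L^p_T}^2,\qquad2\leq p<\infty.
\end{equation}
Indeed, the operators $\sum_N\pm\psi_N(\lambda(D))$ are uniformly bounded on $L^p(\RT)$, by Mikhlin's theorem on $\R$ and transference \cite{CW} to a one-parameter group of translations. This gives the square function estimate, and \eqref{LP} follows by Minkowski's inequality.

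\subsection{Function spaces}\label{spaces}

We use the spaces of bounded $2$-variation from \cite{KT,HHK}. Let $V^2_T$ be the Banach space of right-continuous $u:[0,T]\to L^2(\RT)$ for which
\[
\norm u_{V^2_T}:=\sup_t\norm{u(t)}_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_{j=1}^n\norm{U(-t_j)u(t_j)-U(-t_{j-1})u(t_{j-1})}_{L^2}^2\Big)^{1/2}
\]
is finite. A Fourier multiplier acts on $V^2_T$ with norm at most the supremum of its symbol. Let $Y^s_T$ be the Banach space of $u\in C([0,T];H^s)$ with
\[
\norm u_{Y^s_T}:=\Big(\sum_NN^{2s}\norm{P_Nu}_{V^2_T}^2\Big)^{1/2}<\infty.
\]
Then $\norm{U(t)f}_{Y^s_T}\sim\norm f_{H^s}$. We need two standard facts (see \cite{KT,HHK}), which we prove in the form required here. The first is that for $F\in L^1([0,T];L^2)$,
\begin{equation}\label{dual}
\Big\lVert\int_0^tU(t-t')F(t')\dd t'\Big\rVert_{V^2_T}\lesssim\sup_{\norm w_{V^2_T}\leq1}\Big|\int_0^T\!\!\int_{\RT}Fw\dd x\dd y\dd t\Big|.
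\end{equation}
To see this, fix a partition and test with $\bar w=\sum_j\mathbf 1_{[t_{j-1},t_j)}(t)U(t)g_j$, where $\sum_j\norm{g_j}_{L^2}^2=1$. Such functions satisfy $\norm w_{V^2_T}\leq3$. The second fact is a transfer principle.

\begin{lemma}\label{transfer}
Let $A,B\subset\R\times\Z$ be bounded. Below, $u$ has spectrum in $A$ and $v$ has spectrum in $B$.
\begin{enumerate}
\item[(i)] Let $p>2$. If $\norm u_{L^p_1}\leq C\norm u$ for free waves, then $\norm u_{L^p_T}\lesssim C\norm u_{V^2_T}$ for $u\in V^2_T$.
\item[(ii)] Let $r\geq2$ and $0\leq\nu\leq\frac1r$ with $\frac1r-\nu<\frac12$. If $\norm{uv}_{L^r_T}\leq CT^\nu\norm u\norm v$ for free waves and all $T\leq1$, then $\norm{uv}_{L^r_T}\lesssim CT^\nu\norm u_{V^2_T}\norm v_{V^2_T}$ for $u,v\in V^2_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\norm u_{V^2_T}\leq1$ and $z(t)=U(-t)u(t)$. For $n\geq0$, put $t_0=0$ and $t_{j+1}=\inf\{t>t_j:\norm{z(t)-z(t_j)}_{L^2}>2^{-n}\}$ as long as this set is nonempty. By right-continuity $\norm{z(t_{j+1})-z(t_j)}_{L^2}\geq2^{-n}$, so the process stops after at most $4^n$ steps. It yields a step function within $2^{-n}$ of $z$. Taking differences of consecutive step functions, we obtain $u=\sum_nu_n$, where $u_n$ is a free wave of norm $O(2^{-n})$ with spectrum in $A$ on each of $O(4^n)$ intervals. Hence $\norm{u_n}_{L^p_T}\lesssim C4^{n/p}2^{-n}$, which gives (i).

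For (ii), decompose $v$ in the same way. The common refinement of the partitions of $u_n$ and $v_m$ consists of $O(4^{\max\{n,m\}})$ intervals $I$. By time translation and H\"older's inequality,
\[
\norm{u_nv_m}_{L^r_T}\lesssim C2^{-n-m}\Big(\sum_I|I|^{\nu r}\Big)^{1/r}\lesssim CT^\nu2^{-n-m}4^{(\frac1r-\nu)\max\{n,m\}},
\]
which is summable.
\end{proof}

\section{Sharp linear and bilinear Strichartz estimates}

We first collect the basic bounds for a product of two free waves $u,v$ with spectra in $A$ and $B$. For $\tau\in\R$ and $\zeta=(\xi,q)$, put $\Phi(\zeta_1)=\phi(\zeta_1)+\phi(\zeta-\zeta_1)$ and
\[
E=E(\tau,\zeta)=\{\zeta_1\in A\cap(\zeta-B):|\Phi(\zeta_1)-\tau|\leq1/T\}.
\]
The \emph{slices} of $E$ are the sets $\{\xi_1:(\xi_1,q_1)\in E\}$, $q_1\in\Z$. Let $\ell$ be the number of nonempty slices and $\mu$ the largest measure of a slice, so that $|E|\leq\ell\mu$. The next lemma is a variant of the level set arguments in \cite{TT,NK1}. The shape of \eqref{measure}, one slice plus an area, is that of the general principle in \cite[Lemma 4.2]{DWWZ}.

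\begin{lemma}\label{level}
For every measurable $\Omega\subset\R\times\Z$,
\begin{equation}\label{CS}
\norm{P_\Omega(uv)}_{L^2_T}^2\lesssim\Big(\sup_{\tau\in\R,\ \zeta\in\Omega,\ \xi\neq0}T|E(\tau,\zeta)|\Big)\norm u^2\norm v^2.
\end{equation}
If $\xi\neq0$, then
\begin{equation}\label{measure}
\mu\lesssim(T|\xi|)^{-1/2},\qquad T|E|\lesssim T\mu+\frac{\log(2+\ell)}{|3\xi^2-q^2|^{1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=U(t)f$ and $v=U(t)g$. Choose a Schwartz function $\chi$ with $|\chi|\geq1$ on $[0,1]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. The space-time Fourier transform of $\chi(t/T)uv$ is a constant multiple of
\[
\int_{E(\tau,\zeta)}T\hat\chi\big(T(\tau-\Phi(\zeta_1))\big)\hat f(\zeta_1)\hat g(\zeta-\zeta_1)\dd\zeta_1.
\]
The Cauchy-Schwarz inequality in $\zeta_1$, followed by integration in $\tau$ and $\zeta$, gives \eqref{CS}.

Now write $\zeta_1=\zeta/2+(w,z)$, so that $z$ runs through a translate of $\Z$. Then
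\[
\Phi=\frac{\phi(\zeta)}4+3\xi\Big(w+\frac{qz}{3\xi}\Big)^2+\gamma z^2,\qquad\gamma=\frac{3\xi^2-q^2}{3\xi}.
\]
With $c=\tau-\phi(\zeta)/4$, the slice at height $z$ therefore has measure
\begin{equation}\label{slice}
\lesssim T^{-1}|\xi|^{-1/2}\big(T^{-1}+|\gamma z^2-c|\big)^{-1/2}.
\end{equation}
This proves the bound for $\mu$. Let $\gamma\neq0$, let $z_0=\max\{c/\gamma,0\}^{1/2}$, and let $d(z)$ be the distance from $z$ to $\{\pm z_0\}$. Then $|\gamma z^2-c|\geq|\gamma|d(z)^2$. For each integer $j\geq0$, at most four slices satisfy $j\leq d(z)<j+1$. Those with $j=0$ contribute at most $4\mu$ to $|E|$. By \eqref{slice}, the others contribute $O(T^{-1}|\xi\gamma|^{-1/2}\log(2+\ell))$.
\end{proof}

We write $u=\sum_qu_q(t,x)e^{iqy}$ and $\norm{u_q}=\norm{u_q(0)}_{L^2(\R)}$. Part (i) of the following lemma is essentially due to Molinet and Pilod \cite{MP}, and part (ii) is the Airy point of view of \cite{NK1}.

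\begin{lemma}\label{oneD}
\begin{enumerate}
\item[(i)] Suppose that $\big||\zeta_1|^2-|\zeta_2|^2\big|\geq D$ whenever $\zeta_1\in A$, $\zeta_2\in B$ and $\zeta_1+\zeta_2\in\Omega$, and that $q$ takes at most $n$ values on $B$. Then
\[
\norm{P_\Omega(uv)}_{L^2_T}\lesssim(n/D)^{1/2}\norm u\norm v.
\]
\item[(ii)] If $|\xi|\geq\lambda>0$ on $A$, then for all $q,r\in\Z$,
\[
\norm{u_qv_r}_{L^2([0,T]\times\R)}\lesssim T^{1/4}\lambda^{-1/4}\norm{u_q}\norm{v_r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative $\partial_{\xi_1}\Phi=|\zeta_1|^2-|\zeta-\zeta_1|^2$ is affine in $\xi_1$, so its modulus is at least $D$ on at most two intervals. Hence $\mu\lesssim(TD)^{-1}$. Since $\ell\leq n$, the claim follows from \eqref{CS}.

(ii) We have $u_q(t,x)=(e^{-t\partial_x^3}u_q(0))(x+q^2t)$. The estimate
\[
\norm{|\partial_x|^{1/4}e^{-t\partial_x^3}h}_{L^4_tL^\infty_x}\lesssim\norm h_{L^2(\R)}
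\]
of Kenig, Ponce and Vega \cite[Theorem 2.4]{KPV} gives $\norm{u_q}_{L^4_tL^\infty_x}\lesssim\lambda^{-1/4}\norm{u_q}$. The norm of $v_r$ in $L^4([0,T];L^2_x)$ is $T^{1/4}\norm{v_r}$.
\end{proof}

In particular, for $N\geq4M$, part (i) and its geometric mean with \eqref{trivial} give
\begin{align}
\norm{P_Nu\,P_Mv}_{L^2_T}&\lesssim M^{1/2}N^{-1}\norm u\norm v,\label{sep}\\
\norm{P_Nu\,P_Mv}_{L^2_T}&\lesssim T^{1/24}M^{1/2}N^{-7/8}\norm u\norm v.\label{sepT}
\end{align}

We now set up the decomposition for the linear estimates. By conjugation and reflection, it suffices to consider spectra in $\{\xi\geq0,\,q\geq0\}$. We split this quadrant into the three sectors $\{q\geq100\xi\}$ and $\{q<100\xi,\,\pm\beta\geq0\}$. In the first we apply \eqref{LP} with $\lambda=q$ and $\lambda=\xi$, and in the other two with $\lambda=\alpha$ and $\lambda=\beta$. The resulting pieces have their spectra in \emph{blocks} of two types:
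\begin{align*}
\text{(I)}\quad B&=\{0\leq100\xi\leq q,\ q\in\operatorname{supp}\psi_N,\ \xi\in\operatorname{supp}\psi_X\},\\
\text{(II)}\quad B&=\{0\leq q<100\xi,\ \pm\beta\geq0,\ \alpha\in\operatorname{supp}\psi_N,\ \beta\in\operatorname{supp}\psi_M\}.
\end{align*}
For type (II) we put $X=N$. On every block, $|\zeta|\lesssim N$ and $\jb\xi\sim X$. If $N\geq32$ and $B$ is nonempty, then $X\leq N/25$ for type (I), while $\xi\sim N$ and $M\leq4N$ for type (II). Since the blocks have bounded overlap, \eqref{L4} (with $\kappa=\theta/4$) and the case $p=5$ of \eqref{Lp} follow from the next two propositions.

\begin{prop}\label{block4}
If the free wave $u$ has spectrum in a block $B$, then
\[
\norm u_{L^4_T}^4\lesssim T^\theta X^{-1/2}\norm u^4.
\]
\end{prop}

\begin{proof}
By \eqref{trivial} we may assume $N\geq32$. We apply Lemma \ref{level} with $v=u$ and have to show that $T|E|\lesssim T^\theta X^{-1/2}$ for $\zeta\in B+B$.

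\case{i}{Type (I)} Here $|3\xi^2-q^2|\sim N^2$ and $\ell\lesssim N$. Moreover $\mu\lesssim(TX)^{-1/2}$. For $X\geq2$ this follows from $\xi\geq X$, and for $X=1$ from $\mu\leq2$. Thus $T|E|\lesssim T^{1/2}X^{-1/2}+N^{-1}\log N$. Since also $T|E|\lesssim TN^2$, the claim follows from \eqref{trade}.

\case{ii}{Type (II)} If $TN^3\leq1$, then $T|E|\lesssim TN^2\leq T^{1/6}N^{-1/2}$. Let $TN^3>1$. We have $\xi\sim\alpha\sim N$, hence $\mu\lesssim(TN)^{-1/2}$. In the identity
\[
\Phi=\frac{\phi(\zeta)}4+\frac32\alpha\Big(\alpha_1-\frac\alpha2\Big)^2+\frac32\beta\Big(\beta_1-\frac\beta2\Big)^2
\]
the last term is $O(M^3)$. On $E$, the variable $\alpha_1$ is therefore confined to two intervals of length
\[
\lesssim(T^{-1}+M^3)^{1/2}N^{-1/2}\lesssim T^{-1/3}+M.
\]
As $q_1=\frac{\sqrt3}2(\alpha_1-\beta_1)$ and $|\beta_1|\lesssim M$, we get $\ell\lesssim T^{-1/3}+M$.

If $M\leq T^{-1/3}$, then $T|E|\leq T\ell\mu\lesssim T^{1/6}N^{-1/2}$. Otherwise $M\geq2$. Since $\beta$ does not change sign on $B$, we then have $|\beta|\sim M$ on $B+B$, so $|3\xi^2-q^2|\sim NM$. Now \eqref{measure} yields
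\[
T|E|\lesssim T^{1/2}N^{-1/2}+(NM)^{-1/2}\log(2+M)\lesssim T^{1/8}N^{-1/2}.\qedhere
\]
\end{proof}

For the $L^5$-estimate we use the Stein-Tomas type level set argument that Bourgain \cite{B93} introduced in the periodic setting. Values of $|u|$ below $X^{1/2}$ are controlled by Proposition \ref{block4}. Larger values behave as on $\R^2$.

\begin{prop}\label{block5}
If the free wave $u$ has spectrum in a block $B$, then $\norm u_{L^5_1}\lesssim\norm u$.
\end{prop}

\begin{proof}
Let $u=U(t)f$ with $\norm f_{L^2}=1$. If $N<32$, or if $B$ is of type (II) with $M=1$, then $|B|\lesssim X$, and $\norm u_{L^5_1}^5\leq\norm u_{L^\infty}\norm u_{L^4_1}^4\lesssim1$. We exclude these cases. Put $G=N$ for type (I) and $G=(NM)^{1/2}$ for type (II). Then $\norm u_{L^\infty}\lesssim G$ by \eqref{trivial}.

We claim that there is a function $0\leq m\leq1$, equal to $1$ on $B$, such that the convolution kernel $\K(t)$ of $m(D)U(t)$ satisfies
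\begin{equation}\label{kernel}
|\K(t,x,y)|\leq C_0\Big(\frac1{G|t|}+X\Big),\qquad0<|t|\leq1.
\end{equation}
For $m\in C_c^\infty(\R^2)$, Poisson summation shows that $\K(t,x,y)$ is a constant multiple of $\sum_{n\in\Z}\widetilde\K(t,x,y+2\pi n)$, where
\[
\widetilde\K(t,x,y)=\int_{\R^2}e^{i(x\xi+y\eta+t\phi(\xi,\eta))}m(\xi,\eta)\dd\xi\dd\eta.
\]
Fix smooth functions $0\leq\chi,\psi\leq1$, equal to $1$ on $[-2,2]$ and $[\frac12,2]$ and supported in $[-3,3]$ and $[\frac13,3]$, respectively.

\case{i}{Type (I)} Let $m=\chi(\xi/X)\psi(\eta/N)$. After the substitution $(\xi,\eta)\to(X\xi,N\eta)$, the nonlinear part of the phase is $tXN^2(\xi\eta^2+\rho^2\xi^3)$ with $\rho=X/N\leq\frac1{25}$. On the support of the amplitude, the Hessian determinant $12\rho^2\xi^2-4\eta^2$ of this cubic is at most $-\frac14$. The stationary phase bound for nondegenerate Hessians \cite[Chapter VIII]{St} gives, uniformly in $\rho$,
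\[
|\widetilde\K|\lesssim XN(|t|XN^2)^{-1}=(N|t|)^{-1}.
\]
We use this for the $O(1+|t|XN)$ terms with $|y+2\pi n|\leq C(1+|t|XN)$. For $|y|>C(1+|t|XN)$, two integrations by parts in $\eta$ give $|\widetilde\K|\lesssim XN(N|y|)^{-2}$, so the remaining terms sum to $O(X/N)$. This proves \eqref{kernel}.

\case{ii}{Type (II)} Let $m=\psi(\alpha/N)\psi(\pm\beta/M)$. Then $\widetilde\K$ is a constant multiple of $h_N(t,\frac{x+\sqrt3y}2)\,h_M(\pm t,\pm\frac{x-\sqrt3y}2)$, where
\[
h_M(t,z)=\int_\R e^{i(z\beta+t\beta^3/2)}\psi(\beta/M)\dd\beta.
\]
Van der Corput's lemma gives $|h_M|\lesssim(M|t|)^{-1/2}$, and likewise for $h_N$. For $|z|>C(1+M^2|t|)$, integration by parts gives $|h_M|\lesssim M(M|z|)^{-2}$. Summing over $n$ as before, we find
\[
|\K|\lesssim(N|t|)^{-1/2}\big((1+M^2|t|)(M|t|)^{-1/2}+M^{-1}\big)\lesssim\frac1{G|t|}+\frac{M^{3/2}}{N^{1/2}}.
\]
Since $M\lesssim N=X$, this is \eqref{kernel}.

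\smallskip
Now let $S_\lambda=\{|u|>\lambda\}\subset[0,1]\times\RT$ and $g=\mathbf 1_{S_\lambda}u/|u|$. Since $\lambda|S_\lambda|\leq\langle f,\int_0^1U(-t)g(t)\dd t\rangle$, the Cauchy-Schwarz inequality gives
\[
\lambda^2|S_\lambda|^2\leq\int_0^1\!\!\int_0^1\big|\langle m(D)U(t-t')g(t'),g(t)\rangle\big|\dd t'\dd t.
\]
For $t_0>0$ we use $L^2$-boundedness where $|t-t'|\leq t_0$, and \eqref{kernel} elsewhere. This yields
\[
\lambda^2|S_\lambda|^2\leq2t_0|S_\lambda|+C_0\big((Gt_0)^{-1}+X\big)|S_\lambda|^2.
\]
If $\lambda\geq\lambda_0:=(4C_0X)^{1/2}$, the choice $t_0=4C_0/(G\lambda^2)$ allows us to absorb the last term, and we obtain $\lambda^4|S_\lambda|\lesssim G^{-1}$. Together with Proposition \ref{block4}, this shows that
\[
\norm u_{L^5_1}^5=5\int_0^{CG}\lambda^4|S_\lambda|\dd\lambda\lesssim\lambda_0\norm u_{L^4_1}^4+1\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLp}]
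The case $p=5$ has just been proved, and the range $2\leq p<5$ follows by interpolation. If $p>5$ and $|\zeta|\lesssim N$ on the spectrum of $u$, then H\"older's inequality and \eqref{trivial} give $\norm u_{L^p_1}\lesssim N^{1-5/p}\norm u$. It remains to apply \eqref{LP} with $\lambda=\xi$ and $\lambda=q$.

Conversely, let $f=e^{iNy}g(x)$ with $\hat g$ supported in $[-1,1]$. The left-hand side of \eqref{Lp} is independent of $N$, so $s\geq0$. If $\hat f=\mathbf 1_{\{|\zeta|\leq N\}}$, then $|U(t)f|\gtrsim N^2$ for $|x|,|y|\ll N^{-1}$ and $t\ll N^{-3}$. Hence $N^{2-5/p}\lesssim N^{1+s}$.
\end{proof}

We turn to the bilinear estimate. Its main case is the following.

\begin{prop}\label{hilo}
There is $c>0$ with the following property. Let $X\geq1/c$, and let $u,v$ be free waves with $X/2\leq|\xi|\leq2X$ on the spectrum of $u$ and $|\xi|\leq2cX$ on the spectrum of $v$. Then
\begin{equation}\label{hiloest}
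\norm{uv}_{L^2_T}^2\lesssim T^\theta X^{-1/2}\norm u^2\norm v^2.
\end{equation}
\end{prop}

\begin{proof}
The implicit constants below are independent of $c$, and all relations written with $\ll$ are achieved by taking $c$ small.

Write $uv=\sum_{N,M}P_Nu\,P_Mv$, where only $N\geq X/3$ occurs. By \eqref{sepT}, the terms with $N\geq4M$ or $M\geq4N$ have $L^2_T$-norms which sum to $O(T^{1/24}X^{-3/8}\norm u\norm v)$. The other terms are summed by the Cauchy-Schwarz inequality. We may thus assume that $N/2\leq|\zeta|\leq4N$ on both spectra, with $N\geq X/3$. On the spectrum of $v$ we then have
\begin{equation}\label{vspec}
|\xi|\ll N,\qquad|q|\sim|\alpha|\sim|\beta|\sim N.
\end{equation}
Note that $|\xi|\sim X$ on the spectra of both $uv$ and $u\bar v$.

\case{i}{$N\geq100X$} On both spectra $|\xi|\leq N/50$ and $|q|\geq N/3$. After splitting according to the sign of $q$ and conjugating if necessary, we may assume $q>0$ on both. Then $|3\xi^2-q^2|\sim N^2$ on the spectrum of $uv$, and \eqref{measure} gives $T|E|\lesssim T^{1/2}X^{-1/2}+N^{-1}\log N$. We conclude by \eqref{CS}, \eqref{trivial} and \eqref{trade}.

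\case{ii}{$N\sim X$} Put $K=N^{1/16}$ and $\Omega=\{|\alpha|>K,\,|\beta|>K\}$. If $\zeta\in\Omega$ and $|\xi|\sim N$, then $|3\xi^2-q^2|=3|\alpha\beta|\gtrsim NK$, and therefore
\[
T|E|\lesssim T^{1/2}N^{-1/2}+N^{-17/32}\log N.
\]
By \eqref{CS}, \eqref{trivial} and \eqref{trade}, both $P_\Omega(uv)$ and $P_\Omega(u\bar v)$ satisfy \eqref{hiloest}. This remains true if the spectra of $u$ and $v$ are restricted further.

\case{ii.1}{Reduction to two small spectra} Let $u^j$ and $v^j$ be the parts of $u$ and $v$ with $jK\leq\beta<(j+1)K$. Then
\[
\norm{P_{\{|\beta|\leq K\}}(uv)}_{L^2_T}\leq\sum_{|j+j'|\leq2}\norm{u^jv^{j'}}_{L^2_T},
\]
and the same holds with $\alpha$ in place of $\beta$. By the Cauchy-Schwarz inequality in $j$, it suffices to prove \eqref{hiloest} for each such pair of pieces. After a reflection in $y$ if necessary, we may thus assume that $\beta=\beta_0+O(K)$ on the spectrum of $u$ and $\beta=-\beta_0+O(K)$ on that of $v$. By \eqref{vspec}, $|\beta_0|\sim N$.

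Since $|uv|=|u\bar v|$, we can repeat the argument for $u\bar v$. On its spectrum $\beta=2\beta_0+O(K)$, so only the strip $\{|\alpha|\leq K\}$ remains to be treated. We may therefore assume in addition that $\alpha=\alpha_0+O(K)$ on the spectra of both $u$ and $v$. In the original coordinates, the two spectra now lie within $O(K)$ of the points
\[
(\xi_0,q_0)\qquad\text{and}\qquad\big(q_0/\sqrt3,\,\sqrt3\xi_0\big),
\]
respectively, where $\xi_0=\frac12(\alpha_0+\beta_0)$ and $q_0=\frac{\sqrt3}2(\alpha_0-\beta_0)$. We have $|\xi_0|\sim N$, and $|q_0|\ll N$ by \eqref{vspec}.

\case{ii.2}{The third pairing} Normalize $\norm u=\norm v=1$, and put
\[
F_m=\sum_qu_{q+m}\overline{u_q},\qquad G_m=\sum_rv_{r+m}\overline{v_r}.
\]
These functions of $(t,x)$ are the Fourier coefficients in $y$ of $|u|^2$ and $|v|^2$, and they vanish unless $|m|\lesssim K$. With norms and inner products taken in $L^2([0,T]\times\R)$, we have
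\[
\norm{uv}_{L^2_T}^2=2\pi\sum_m\langle F_m,G_m\rangle.
\]
By Lemma \ref{oneD}(ii),
\[
\langle F_0,G_0\rangle=\sum_{q,r}\norm{u_qv_r}_{L^2}^2\lesssim T^{1/2}N^{-1/2}.
\]
Let $m\neq0$, and let $\Pi$ be the projection onto the $x$-frequencies $|\xi|\leq|m|$. We claim that
\begin{equation}\label{four}
\begin{aligned}
\norm{F_m}_{L^2}&\lesssim N^{-1/4},&\qquad\norm{\Pi G_m}_{L^2}&\lesssim N^{-1/2},\\
\norm{(1-\Pi)F_m}_{L^2}&\lesssim N^{-1/2},&\norm{G_m}_{L^2}&\lesssim N^{-1/8}.
\end{aligned}
\end{equation}
It suffices to bound the individual products $u_{q+m}\overline{u_q}$ and $v_{r+m}\overline{v_r}$, because the sums over $q$ and $r$ are then handled by the Cauchy-Schwarz inequality.

The bound for $F_m$ follows from Lemma \ref{oneD}(ii). For the others, consider two frequencies $(\xi_1,p+m)$ and $-(\xi_2,p)$. They produce the $x$-frequency $\xi_1-\xi_2$, and the quantity in Lemma \ref{oneD}(i) is the modulus of
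\[
W=3(\xi_1-\xi_2)(\xi_1+\xi_2)+m(2p+m).
\]
For $\Pi G_m$ we have $|\xi_1-\xi_2|\leq|m|$, $|\xi_1+\xi_2|\ll N$ and $|2p+m|\sim N$. For $(1-\Pi)F_m$ we have $|\xi_1-\xi_2|>|m|$, $|\xi_1+\xi_2|\sim N$ and $|2p+m|\ll N$. In both cases $|W|\gtrsim N$, and Lemma \ref{oneD}(i) applies with $n=1$.

Finally, consider $G_m$. If $|q_0|\geq N^{1/2}$, then $|\xi|\gtrsim N^{1/2}$ on the spectrum of $v$, and Lemma \ref{oneD}(ii) gives the bound $N^{-1/8}$. If $|q_0|<N^{1/2}$, then the first term of $W$ is $O(KN^{1/2})$, so $|W|\gtrsim N$ and we even obtain $N^{-1/2}$. This proves \eqref{four}.

Since $\langle F_m,G_m\rangle=\langle F_m,\Pi G_m\rangle+\langle(1-\Pi)F_m,G_m\rangle$, we conclude that
\[
\norm{uv}_{L^2_T}^2\lesssim T^{1/2}N^{-1/2}+KN^{-5/8}=T^{1/2}N^{-1/2}+N^{-9/16}.
\]
One more application of \eqref{trivial} and \eqref{trade} gives \eqref{hiloest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL4}]
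Estimate \eqref{L4} was proved above, with $\kappa=\theta/4$. For \eqref{bil}, let $u^{(X)}$ denote the part of $u$ with $X\leq\jb\xi<2X$. By \eqref{L4},
\[
\norm{(J_x^{1/4}u^{(X)})v^{(Y)}}_{L^2_T}\lesssim T^{2\kappa}(X/Y)^{1/8}\norm{u^{(X)}}\norm{v^{(Y)}},
\]
and Schur's test sums these terms over $Y>cX$. The remaining functions $(J_x^{1/4}u^{(X)})\sum_{Y\leq cX}v^{(Y)}$ have $x$-frequencies of size $X$, so they are almost orthogonal. By Proposition \ref{hilo}, their norms are $O(T^{\theta/2}\norm{u^{(X)}}\norm v)$. This proves \eqref{bil}.

For the optimality, let $\hat f=\hat g$ be the indicator function of $[N,N+N^{-1/2}]\times\{0\}$. Then $\norm f_{L^2}\sim N^{-1/4}$. For every $\sigma$ we have $|J_x^\sigma U(t)f|\gtrsim N^{\sigma-1/2}$ on the set where $t\ll1$ and $|x+3N^2t|\ll N^{1/2}$, whose measure is $\sim N^{1/2}$. This forces $\sigma\leq\frac18$ in \eqref{L4} and $\sigma\leq\frac14$ in \eqref{bil}.
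\end{proof}

\section{Optimal local well-posedness theory for gZK}

\subsection{Multilinear estimates}

We first pass to $V^2_T$ by means of Lemma \ref{transfer}. Let $u,v$ have bounded spectra and $V^2_T$-norm at most $1$. Theorem \ref{thmLp} and, for $p=\infty$, Bernstein's inequality give
\begin{equation}\label{VLp}
\norm{P_Nu}_{L^p_T}\lesssim N^{\max\{0,1-5/p\}},\qquad2<p\leq\infty.
\end{equation}
From \eqref{bil} we obtain
\begin{equation}\label{Vbil}
\norm{uv}_{L^2_T}\lesssim T^\kappa X^{-1/4}\qquad\text{if }\jb\xi\gtrsim X\text{ on the spectrum of }u.
\end{equation}
For $N\geq4M$ and $r=\frac{100}{49}$ we have
\begin{align}
\norm{P_Nu\,P_Mv}_{L^2_T}&\lesssim T^{1/24}M^{1/2}N^{-7/8},\label{Vsep}\\
\norm{P_Nu\,P_Mv}_{L^r_T}&\lesssim M^{9/20}N^{-9/10}.\label{Vr}
\end{align}
The first of these comes from \eqref{sepT}. For free waves, the second follows from \eqref{sep}, the $L^5$-estimate and the inequality $\norm F_{L^r}\leq\norm F_{L^2}^{9/10}\norm F_{L^{5/2}}^{1/10}$. It transfers because $r>2$.

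\begin{prop}\label{dyadic}
For each $k\geq2$ there is $\epsilon>0$ with the following property. Let $M_1\geq\dots\geq M_{k+2}$, let $w_j=P_{M_j}w_j$ with $\norm{w_j}_{V^2_T}\leq1$, and let $1\leq i\leq k+2$. Then
\[
\Lambda:=\Big|\int_0^T\!\!\int_{\RT}\partial_xw_i\prod_{j\neq i}w_j\dd x\dd y\dd t\Big|\lesssim\omega^\epsilon\Big(\frac{M_{k+2}}{M_1}\Big)^\epsilon\prod_{j=3}^{k+2}M_j^{s_k},
\]
where $\omega=T$ for $k=2$ and $\omega=\min\{1,TM_3^3\}$ for $k\geq3$.
\end{prop}

\begin{proof}
The integral vanishes unless $M_1\sim M_2$, which we assume.

\case{i}{$k=2$} As before, $w_i^{(X)}$ is the part of $w_i$ with $X\leq\jb\xi<2X$. Only $X\lesssim M_1$ occurs.

\case{i.1}{$M_4>M_2/4$} All $M_j$ are comparable. For fixed $X$, split each of the three factors $w_j$, $j\neq i$, into its parts with $\jb\xi\geq X/10$ and $\jb\xi<X/10$. The product of the three low parts integrates to zero against $\partial_xw_i^{(X)}$. Every other term can be grouped into two pairs, each of which contains a factor with $\jb\xi\gtrsim X$. By \eqref{Vbil},
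\[
\Lambda\lesssim T^{2\kappa}\sum_{X\lesssim M_1}X\cdot X^{-1/2}\lesssim T^{2\kappa}M_1^{1/2}\sim T^{2\kappa}(M_3M_4)^{1/4}.
\]

\case{i.2}{$M_4\leq M_2/4$} After an integration by parts we may assume $i\leq3$. We pair $w_4$ with some $w_j$, $j\in\{1,2\}\setminus\{i\}$, and use \eqref{Vsep}. We pair $\partial_xw_i^{(X)}$ with the remaining factor and use \eqref{Vbil}. This gives
\[
\Lambda\lesssim T^\kappa M_4^{1/2}M_1^{-7/8}\sum_{X\lesssim M_1}X^{3/4}\lesssim T^\kappa M_1^{-1/8}(M_3M_4)^{1/4},
\]
which is sufficient.

\case{ii}{$k\geq3$} We bound the derivative by $M_1$ and estimate $w_6,\dots,w_{k+2}$ in $L^\infty$. These factors, which are absent for $k=3$, contribute $Z=\prod_{j\geq6}M_j$. The first five factors are treated by \eqref{VLp} and \eqref{Vr}.

\case{ii.1}{$M_5>M_2/4$} With $w_1,\dots,w_5$ in $L^5_T$, we get $\Lambda\lesssim M_1Z$.

\case{ii.2}{$M_5\leq M_2/4<M_3$} With $w_1w_5$ in $L^r_T$, $w_2$ and $w_3$ in $L^5_T$, and $w_4$ in $L^{100/11}_T$, we get
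\[
\Lambda\lesssim M_1^{1/10}(M_4M_5)^{9/20}Z.
\]

\case{ii.3}{$M_3\leq M_2/4$} With $w_1w_3$ and $w_2w_4$ in $L^r_T$, and $w_5$ in $L^{50}_T$, we get
\[
\Lambda\lesssim M_1^{-4/5}(M_3M_4)^{9/20}M_5^{9/10}Z.
\]

Put $\rho_j=M_j/M_2$. In all three cases it follows that
\[
\Lambda\lesssim M_2^{k-2}\prod_{j=3}^{k+2}\rho_j^{e_j},\qquad e_3=\tfrac9{10},\quad e_4=e_5=\tfrac9{20},\quad e_j=1\quad(j\geq6).
\]
The tail sums $d_n=\sum_{j=n}^{k+2}(e_j-s_k)$ are
\[
d_3=\tfrac45,\qquad d_4=\tfrac9{10}-\tfrac2k,\qquad d_5=\tfrac{29}{20}-\tfrac4k,\qquad d_n=\tfrac2k(k+3-n)\quad(n\geq6).
\]
Since $k\geq3$, each of them is at least $d:=\min\{\frac1{10},\frac2k\}$. As $\rho_n\leq\rho_{n-1}$ and $\rho_2=1$, we have
\[
\prod_{j=3}^{k+2}\rho_j^{e_j-s_k}=\prod_{n=3}^{k+2}\Big(\frac{\rho_n}{\rho_{n-1}}\Big)^{d_n}\leq\rho_{k+2}^d.
\]
Because $ks_k=k-2$, this proves $\Lambda\lesssim\rho_{k+2}^d\prod_{j\geq3}M_j^{s_k}$. On the other hand, estimating $w_1,w_2$ in $L^2_T$ and all other factors in $L^\infty$ gives
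\[
\Lambda\lesssim TM_1\prod_{j\geq3}M_j\lesssim TM_3^3\,\rho_{k+2}^{-1}\prod_{j\geq3}M_j^{s_k}.
\]
The first bound and a geometric mean of the two give the claim with $\epsilon=d/3$.
\end{proof}

Since $s_k>\max\{0,1-\frac5{k+1}\}$, estimate \eqref{VLp} shows that $\sum_NP_Nu$ converges in $L^{k+1}_T$ for $u\in Y^{s_k}_T$. Products of $k+1$ such functions are thus integrable and may be expanded dyadically. In particular, each dyadic piece of
\[
\I(u_1,\dots,u_{k+1})(t):=\int_0^tU(t-t')\partial_x(u_1\cdots u_{k+1})(t')\dd t'
\]
is well defined and belongs to $C([0,T];L^2)$. By a solution of \eqref{CP} we mean a solution of $u=U(t)u_0\pm\I(u,\dots,u)$.

\begin{prop}\label{multi}
Let $s\geq\sigma\geq s_k$. There is $\gamma\geq0$, positive if $k=2$ or $\sigma>s_k$, such that
\begin{equation}\label{tame}
\norm{\I(u_1,\dots,u_{k+1})}_{Y^s_T}\lesssim T^\gamma\sum_{j=1}^{k+1}\norm{u_j}_{Y^s_T}\prod_{i\neq j}\norm{u_i}_{Y^\sigma_T}.
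\end{equation}
If $u_j=P_{\leq R}u_j$ for all but at most one $j$, then
\begin{equation}\label{low}
\norm{\I(u_1,\dots,u_{k+1})}_{Y^{s_k}_T}\lesssim(TR^3)^\epsilon\prod_{j=1}^{k+1}\norm{u_j}_{Y^{s_k}_T}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dual} and duality in $\ell^2$, it suffices to bound
\begin{equation}\label{sum}
\sum_{N_0,\dots,N_{k+1}}c_0(N_0)N_0^s\Big|\int_0^T\!\!\int_{\RT}\partial_xP_{N_0}w^{N_0}\prod_{j=1}^{k+1}P_{N_j}u_j\dd x\dd y\dd t\Big|,
\end{equation}
where $c_0\geq0$, $\norm{c_0}_{\ell^2}\leq1$ and $\norm{w^{N_0}}_{V^2_T}\leq1$. By symmetry, let $N_1\geq\dots\geq N_{k+1}$, so that $N_0\lesssim N_1$. Let $M_1\geq\dots\geq M_{k+2}$ be the decreasing rearrangement of $N_0,\dots,N_{k+1}$. Then $M_3\leq N_2$ and $\prod_{j\geq3}M_j\leq\prod_{j\geq2}N_j$.

Take $\gamma=\epsilon$ for $k=2$, and $\gamma=\min\{\epsilon,(\sigma-s_k)/3\}$ otherwise. Then $\omega^\epsilon\leq T^\gamma N_2^{\sigma-s_k}$. By Proposition \ref{dyadic}, this part of \eqref{sum} is at most a constant times
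\[
T^\gamma\sum_{N_0,\dots,N_{k+1}}\Big(\frac{\min_jN_j}{\max_jN_j}\Big)^\epsilon\prod_{j=0}^{k+1}c_j(N_j),
\]
where $c_1(N)=N^s\norm{P_Nu_1}_{V^2_T}$ and $c_j(N)=N^\sigma\norm{P_Nu_j}_{V^2_T}$ for $j\geq2$. If any one of the $N_j$ is fixed, the sum of the weight over the others is bounded. By H\"older's inequality, the sum is therefore $\lesssim\prod_j\norm{c_j}_{\ell^{k+2}}\leq\prod_j\norm{c_j}_{\ell^2}$. This proves \eqref{tame}. It also shows that $\sum_NP_N\I$ converges uniformly in $H^s$, so $\I$ is continuous in time.

In the situation of \eqref{low} we have $M_3\leq N_2\leq R$, and we use $\omega\leq TR^3$ instead.
\end{proof}

\subsection{LWP for gZK}

\begin{proof}[Proof of Theorem \ref{thmLWP}]
Write $\mathcal N(u)=\pm\I(u,\dots,u)$ and $Y_T=Y^{s_k}_T$.

\case{i}{Existence under (i) or (ii)} In case (ii) let $\sigma=s_k$. Let $A>\norm{u_0}_{H^\sigma}$, and choose $\lambda>0$ with $\lambda\norm{u_0}_{H^s}<A$. Equip $Y^s_T$ with the equivalent norm $\norm u_{Y^\sigma_T}+\lambda\norm u_{Y^s_T}$. By \eqref{tame}, applied for $s$ and for $\sigma$, the multilinear map $\I$ has norm $O(T^\gamma)$, uniformly in $\lambda$. Suppose that $T^\gamma A^k$ is small. Then $u\mapsto U(t)v_0+\mathcal N(u)$ is a contraction on a ball of radius $CA$, for all $v_0$ near $u_0$. The smallness is achieved by the choice of $T$ if $\gamma>0$, and it holds with $T=1$ if $A$ is small.

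\case{ii}{Existence for large data at $s=s_k$} As in \cite{HTT}, we separate low and high frequencies. Suppose that $\norm{u_j}_{Y_T}\leq A$ and $\norm{P_{>R}u_j}_{Y_T}\leq\delta$ for $1\leq j\leq k$. We split $u_j=P_{\leq R}u_j+P_{>R}u_j$ and apply \eqref{low} to the term containing only low parts, and \eqref{tame} to all other terms. This gives
\begin{equation}\label{lip}
\norm{\I(h,u_1,\dots,u_k)}_{Y_T}\lesssim\big(\delta A^{k-1}+(TR^3)^\epsilon A^k\big)\norm h_{Y_T}.
\end{equation}
Let $A=\norm{U(t)u_0}_{Y_1}+1$, and fix $\delta\in(0,1)$ with $\delta A^{k-1}\ll1$. Choose $R$ with $\norm{U(t)P_{>R}u_0}_{Y_1}<\delta/4$, and put $z=U(t)P_{\leq R}u_0$. By \eqref{lip} and \eqref{low}, we can choose $T$ so small that $\mathcal N$ has Lipschitz constant at most $\frac12$ on the ball $\{\norm{u-z}_{Y_T}\leq\delta\}$, and $\norm{\mathcal N(z)}_{Y_T}\leq\delta/4$. Then $u\mapsto U(t)v_0+\mathcal N(u)$ is a contraction of this ball into its interior whenever $\norm{U(t)v_0-z}_{Y_T}<\delta/4$. These $v_0$ form a neighborhood of $u_0$.

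In both cases the fixed point is real-valued for real data. Since $\mathcal N$ is a bounded polynomial map, the implicit function theorem shows that the fixed point depends analytically on $v_0$.

\case{iii}{Uniqueness} Let $u,v\in Y_T$ be solutions with $u(0)=v(0)$ and norms at most $A$. Fix $\delta$ with $\delta A^{k-1}\ll1$. By the definition of the norm, $\norm{P_{>R}u}_{Y_T}$ and $\norm{P_{>R}v}_{Y_T}$ are at most $\delta$ for large $R$. These bounds persist on subintervals. On an interval $[0,T']$ with $(T'R^3)^\epsilon A^k\ll1$, estimate \eqref{lip} gives $\norm{u-v}_{Y_{T'}}\leq\frac12\norm{u-v}_{Y_{T'}}$. Hence $u=v$ there, and finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{Failure of smoothness below $s_k$}

We use Bourgain's method \cite{B97} of testing the first nonlinear iterate. The second example below is the classical one for the modified KdV equation.

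\begin{proof}[Proof of Theorem \ref{thmIll}]
Let $f$ be real-valued with bounded spectrum, and put $w=\I(U(t)f,\dots,U(t)f)$. By Theorem \ref{thmLWP}, for small $\lambda$ the solution with datum $\lambda f$ is $\lambda U(t)f\pm\lambda^{k+1}w+O(\lambda^{k+2})$ in $Y^1_T$. A $C^{k+1}$ extension of the flow map would therefore imply
\begin{equation}\label{false}
\sup_{0\leq t\leq T}\norm{w(t)}_{H^s}\lesssim\norm f_{H^s}^{k+1}.
\end{equation}
Suppose that $\hat f\geq0$, and that $t\,|\phi(\zeta)-\sum_j\phi(\zeta_j)|\leq1$ for all decompositions $\zeta=\zeta_1+\dots+\zeta_{k+1}$ with $\zeta_j\in\operatorname{supp}\hat f$. Taking real parts in the Duhamel integral, we see that
\begin{equation}\label{lower}
|\hat w(t,\zeta)|\gtrsim t|\xi|\,(\hat f*\dots*\hat f)(\zeta),
\end{equation}
where the convolution has $k+1$ factors.

\case{i}{$k\geq3$} Let $\hat f=\mathbf 1_Q+\mathbf 1_{-Q}$, where $Q=[N,2N]^2\cap(\R\times\Z)$, and let $t$ be a small multiple of $N^{-3}$. Then $\norm f_{H^s}\sim N^{1+s}$, and \eqref{lower} holds for all $\zeta$. The convolution is $\gtrsim N^{2k}$ on a set of measure $\sim N^2$ on which $\xi\sim|\zeta|\sim N$. Hence $\norm{w(t)}_{H^s}\gtrsim N^{2k+s-1}$. Now \eqref{false} gives $N^{k-2-ks}\lesssim1$ for all large $N$, that is, $s\geq1-\frac2k$.

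\case{ii}{$k=2$} Let $\hat f=\mathbf 1_Q+\mathbf 1_{-Q}$, where $Q=[N,N+N^{-1/2}]\times\{0\}$. Then $\norm f_{H^s}\sim N^{s-1/4}$. If $\zeta\in Q$, exactly two of the $\zeta_j$ lie in $Q$, so
\[
\phi(\zeta)-\sum_j\phi(\zeta_j)=3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)=O(1).
\]
Thus \eqref{lower} holds on $Q$ for a small $t>0$ independent of $N$. The convolution is $\gtrsim N^{-1}$ on $Q$, and hence $\norm{w(t)}_{H^s}\gtrsim tN^{s-1/4}$. Now \eqref{false} gives $s\geq\frac14$.
\end{proof}

\end{document}
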